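\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\ub}{\bar{\boldsymbol{u}}}
\newcommand{\error}{\boldsymbol{\varepsilon}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Non-uniqueness and regularity in $3D$ micropolar flows]{Non-uniqueness and large-data regularity in $3D$ micropolar flows}
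\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a micropolar fluid, the vortex viscosity $\chi$ pulls the spin of the suspended particles towards the local rotation of the fluid. We study how far this effect goes in making the unforced $3D$ equations well posed. We prove that Leray solutions are not unique: for all values of the coefficients and every initial micro-rotation, a dense set of initial velocities admits a continuum of them. In contrast, every finite energy datum with velocity in $L^{3,\infty}$, however large, has a unique and globally smooth solution once $\chi$ exceeds a threshold, which is optimal up to an absolute constant. In this regime micro-rotation and vorticity are aligned at all positive times, and the flow converges to a couple-stress flow as $\chi\to\infty$. We also show that a backward discretely self-similar Navier-Stokes singularity would produce micropolar blow-up from smooth data.
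\end{abstract}

\maketitle

\section{Introduction}

\subsection{Equations for micropolar fluids}
Eringen's micropolar model \cite{Er} describes an incompressible fluid carrying small rigid particles that are free to spin. Its unknowns are the velocity $\uu$, the pressure $p$ and the angular velocity $\ww$ of the particles, called micro-rotation. In $\RR^3$, with no external force or torque, they satisfy
\begin{align}
\partial_t \uu + \uu \cdot \nabla \uu + \nabla p & = (\mu + \chi) \Delta \uu + 2 \chi \nabla \wedge \ww, \label{eq:u}\\
\partial_t \ww + \uu \cdot \nabla \ww & = \nu \Delta \ww + \kappa \nabla (\nabla \cdot \ww) - 4 \chi \ww + 2 \chi \nabla \wedge \uu, \label{eq:w}\\
\nabla\cdot \uu & = 0. \label{eq:div}
\end{align}
Here $\mu,\nu,\chi>0$ are the kinematic, angular and vortex viscosities, and $\kappa\ge0$ is the gyroviscosity. We write
\[
\zz=(\uu,\ww),\qquad \error=\ww-\tfrac12\nabla\wedge\uu,\qquad M=\mu+\chi,\qquad \gamma=\min\{\mu,\nu\}.
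\]
A \emph{Leray solution} with datum $\zz_0=(\uu_0,\ww_0)\in L^2_\sigma\times L^2$ is a weak solution
\[
\zz\in C_{\sf w}([0,\infty),L^2_\sigma\times L^2)\cap L^2((0,\infty),\dot H^1\times \dot H^1)
\]
such that, for $s=0$ and almost every $s>0$, and for all $t>s$,
\begin{multline}\label{eq:energy}
\|\zz(t)\|_{L^2}^2+2\int_s^t\Big(\mu\|D\uu\|_{L^2}^2+\nu\|D\ww\|_{L^2}^2\\
+\kappa\|\nabla\cdot\ww\|_{L^2}^2+4\chi\|\error\|_{L^2}^2\Big)\,d\tau\le\|\zz(s)\|_{L^2}^2 .
\end{multline}
Leray's construction yields such a solution for every datum, see Galdi and Rionero \cite{GR} and {\L}ukaszewicz \cite{Lu}.

Whether these solutions are unique, and whether they are smooth, are the two basic questions about the model. Guterres, Melo, Niche, Perusato and Zingano \cite{GMNPZ} record both as open. They show that the answer is positive if
\begin{equation}\label{eq:oldsmall}
\|\zz_0\|_{L^2}^{1/2}\|D\zz_0\|_{L^2}^{1/2}\le 3.182\,\gamma ,
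\end{equation}
and that every Leray solution is smooth after a time of order $\gamma^{-5}\|\zz_0\|_{L^2}^4$. Small data in critical spaces were treated by Chen and Miao \cite{CM}. Large solutions are known for data of special form, see Li and Zhu \cite{LZ} and Nowakowski \cite{No}. For nonhomogeneous fluids with large density or large viscosity, see Lu and Qiao \cite{LQ} and the references there.

For the Navier-Stokes equations, the picture has changed recently. Jia and \v{S}ver\'ak \cite{JS} reduced non-uniqueness to the instability of a self-similar flow, and Albritton, Bru\'e and Colombo \cite{ABC} carried out this program with a force. Hou, Wang and Yang \cite{HWY} did so without a force, by a computer-assisted proof that was formalized by George, Yang, Song, Hou and Anandkumar \cite{GYS}. Other constructions are due to Cadiot, Ionescu, Jia and Palasek \cite{CIJP} and to Hou, Qin, Song and Zhang \cite{HQSZ}. Blow-up with a smooth force was obtained by OpenAI \cite{OA}, see also Lei and Ren \cite{LR}. None of these flows solves \eqref{eq:u}--\eqref{eq:div}. Since $\chi>0$, vorticity creates micro-rotation, which acts back on the velocity, and the system has no scaling symmetry.

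\subsection{Physical motivation}
By \eqref{eq:energy}, the coupling dissipates energy whenever $\ww$ differs from the local rotation $\frac12\nabla\wedge\uu$ of the fluid. It was proved in \cite{GMNPZ} that this aligns the two vectors for large times: if $\|\uu(t)\|_{L^2}=O(t^{-\alpha})$, then $\|\error(t)\|_{L^2}=O(t^{-\alpha-3/2})$. Those estimates begin after the flow has become smooth for other reasons. We ask whether alignment can itself be the cause of regularity.

If $\error$ vanished, the energy would bound $\|D\uu(t)\|_{L^2}$, and no singularity could form. However, at very small scales the particles have too much inertia to follow the fluid, which then behaves like a Newtonian fluid of viscosity $M$. This suggests that well-posedness is decided by the size of the velocity compared with $M$, and that $\gamma$ plays no role. Our results confirm this in both directions.

\subsection{Main results}
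We begin with non-uniqueness. Let $U_0$ be the divergence-free field, homogeneous of degree $-1$, in Theorem \ref{hwy} below. It does not depend on the coefficients.

\begin{Theorem}\label{nonunique}
Let $\mu,\nu,\chi>0$ and $\kappa\ge0$. Let $\zz_0\in L^2_\sigma\times L^2$ be any datum such that $\uu_0-MU_0\in L^4$. Then there are $T,\eta>0$ and Leray solutions $\zz^\theta$, $|\theta|\le\eta$, all with datum $\zz_0$, such that
\[
\zz^\theta(t)\ne\zz^{\theta'}(t),\qquad \forall\,\theta\neq\theta',\quad \forall\, t\in(0,T].
\]
Each $\zz^\theta$ is smooth on $(0,T]$ and satisfies \eqref{eq:energy} with equality for $0\le s<t\le T$.
\end{Theorem}

\begin{Remark}\label{cutoff}
We have $U_0=\nabla\wedge(U_0\wedge x)$. Take $\zeta\in C_c^\infty$ equal to $1$ near the origin and set $U_R=\nabla\wedge\big(\zeta(x/R)\,U_0\wedge x\big)$, as in \cite{GYS}. Then $U_R$ is divergence-free and compactly supported, $U_R-U_0\in L^4$, and
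\[
\|U_R\|_{L^2}=R^{1/2}\|U_1\|_{L^2},\qquad \|U_R\|_{L^{3,\infty}}=\|U_1\|_{L^{3,\infty}}<\infty .
\]
Theorem \ref{nonunique} applies to $\uu_0=h+MU_R$ for every $h\in L^2_\sigma\cap L^4$. Hence it applies to a dense set of velocities in $L^2_\sigma$, whatever $\ww_0\in L^2$ is.
\end{Remark}

Our second result goes in the opposite direction.

\begin{Theorem}\label{regular}
There are absolute constants $c,C>0$ with the following property. If
\begin{equation}\label{eq:cond1}
\chi\|\zz_0\|_{L^2}^2\le c\,M^3,
\end{equation}
then every Leray solution with datum $\zz_0$ is smooth for $t>CM^{-5}\|\zz_0\|_{L^2}^4$. If in addition
\begin{equation}\label{eq:cond2}
\|\uu_0\|_{L^{3,\infty}}\le c\,M,
\end{equation}
then there is only one Leray solution with datum $\zz_0$, and it is smooth for all $t>0$.
\end{Theorem}

Since $\chi\le M$, the two theorems and the data $\zz_0=(MU_R,0)$, $R\le1$, give the following.

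\begin{Corollary}\label{threshold}
There is an absolute constant $C$ such that the Leray solution is unique, and smooth for all $t>0$, whenever
\begin{equation}\label{eq:threshold}
\mu+\chi\ \ge\ C\left(\|\uu_0\|_{L^{3,\infty}}+\|\zz_0\|_{L^2}\right).
\end{equation}
If $C$ is replaced by a sufficiently small absolute constant, the statement is false for every choice of the coefficients.
\end{Corollary}

\begin{Remark}
Unlike \eqref{eq:oldsmall}, condition \eqref{eq:threshold} can be met for any given datum with $\uu_0\in L^{3,\infty}$, and for arbitrarily small $\mu$ and $\nu$, by increasing $\chi$ alone. Doing so does not damp out the motion. By Theorem \ref{limit}, the flow converges as $\chi\to\infty$ to the solution of a nonlinear equation whose only viscosities are $\mu$ and $\nu$.
\end{Remark}

We now describe the regime of large $\chi$, for arbitrary $L^2$ data. First, the alignment estimate of \cite{GMNPZ} for $\alpha=0$ holds from any positive time on, and gains a factor $\chi^{-1}$.

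\begin{Theorem}\label{align}
There is an absolute constant $C$ such that, if $t_0>0$ and $\chi\ge C(1+\|\zz_0\|_{L^2}+t_0^{-1})$, then every Leray solution is smooth for $t\geq t_0$ and, for all $m\ge0$,
\[
\|D^m\zz(t)\|_{L^2}\le C_m\,t^{-\frac m2},\qquad
\|D^m\error(t)\|_{L^2}\le C_m\,\chi^{-1}\,t^{-\frac{m+3}2},\qquad\forall\, t\ge t_0 .
\]
The constants $C_m=C_m(t_0,\mu,\nu,\|\zz_0\|_{L^2})$ do not depend on $\chi$ or $\kappa$.
\end{Theorem}

A perfectly aligned fluid is a couple-stress fluid in the sense of Stokes \cite{St}. The formal passage to this model is classical, see Cowin \cite{Co}. When the inertia of the particles is kept, it leads to
\begin{equation}\label{eq:cs}
\begin{gathered}
\left(1-\tfrac14\Delta\right)\partial_t\vv+\vv\cdot\nabla\vv+\tfrac14\nabla\wedge\big(\vv\cdot\nabla(\nabla\wedge\vv)\big)+\nabla q=\mu\Delta\vv-\tfrac\nu4\Delta^2\vv,\\
\nabla\cdot\vv=0,\qquad \vv(0)=\left(1-\tfrac14\Delta\right)^{-1}\left(\uu_0+\tfrac12\nabla\wedge\ww_0\right).
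\end{gathered}
\end{equation}

\begin{Theorem}\label{limit}
For each $\zz_0\in L^2_\sigma\times L^2$, problem \eqref{eq:cs} has exactly one solution $\vv\in L^\infty((0,\infty),H^1_\sigma)$. For all $\chi,T>0$ and $\kappa\ge0$, every Leray solution with datum $\zz_0$ satisfies
\begin{equation}\label{eq:rate}
\int_0^T\left(\|\uu-\vv\|_{H^1}^2+\|\ww-\tfrac12\nabla\wedge\vv\|_{L^2}^2\right)dt\le \frac{Ce^{CT}}{\chi},
\end{equation}
where $C=C(\mu,\nu,\|\zz_0\|_{L^2})$. Moreover, as $\chi\to\infty$, $\zz(t)\to(\vv,\frac12\nabla\wedge\vv)(t)$ in every $H^m$, locally uniformly in $t>0$.
\end{Theorem}

Thus, even for data outside the scope of \eqref{eq:cond2}, all Leray solutions lie within $O(\chi^{-1/2})$ of one smooth flow.

Our last result concerns regularity for a fixed $\chi$. It is conditional on the following hypothesis.

\begin{itemize}
\item[(H)] The Navier-Stokes equations with unit viscosity have a nonzero mild solution $\ub\in C((-\infty,0),L^4_\sigma)$ such that, for some $\rho>1$ and some rotation $Q$,
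\begin{equation}\label{eq:dss}
\ub(x,t)=\rho^{1/2}Q^{T}\ub(\rho^{1/2}Qx,\rho t).
\end{equation}
\end{itemize}

\begin{Theorem}\label{blowup}
Assume {\rm (H)}. For all $\mu,\nu,\chi>0$, $\kappa\ge0$ and $\ww_0\in C_c^\infty$, there are $T,c>0$ and a divergence-free $\uu_0\in C_c^\infty$, of arbitrarily small energy, such that the solution is smooth on $[0,T)$ and $\|\uu(t)\|_{L^4}\ge c\,(T-t)^{-1/8}$ for $t$ close to $T$.
\end{Theorem}

\begin{Remark}
As reported in \cite{GYS,LR}, Alp\"oge and Buckmaster have announced Type I blow-up for the unforced Navier-Stokes equations through a backward discretely self-similar profile. According to \cite{GYS}, the numerical certificate has not been released, and we have not verified that the profile satisfies {\rm (H)}. So we do not claim an unconditional answer to the regularity question for fixed $\chi$. No stability assumption on $\ub$ is made in Theorem \ref{blowup}, and no other result here uses {\rm (H)}.
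\end{Remark}

\subsection{Sketch of the proof}
We regard \eqref{eq:u} as the Navier-Stokes equation with viscosity $M$ and force $2\chi\nabla\wedge\ww$, and \eqref{eq:w} as a linear equation for $\ww$. A similar separation was used for partial regularity by Chamorro and Llerena \cite{CL}. Theorem \ref{transport} shows that $\ww$ satisfies an exact energy balance for every Leray solution. Hence $\uu$ satisfies an energy inequality of its own, with viscosity $M$.

The force is the divergence of a tensor of size $\chi\|\zz_0\|_{L^2}$ in $L^2$, so it is subcritical. Under \eqref{eq:cond1}, it is harmless on time intervals that are long enough to contain a time at which $\uu$ is small in $L^3$. Restarting from such times gives Theorem \ref{regular}, and bounds that are uniform in $\chi$ give Theorem \ref{align}. For Theorem \ref{limit} we use the combination $\uu+\frac12\nabla\wedge\ww$, whose equation does not contain $\chi$.

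Theorems \ref{nonunique} and \ref{blowup} are proved together. We invert the linearized Navier-Stokes operator around a self-similar flow by means of Riesz projections. In the forward case this method, and the unstable profile itself, come from \cite{JS,HWY}. In the backward case, adjusting finitely many unstable modes is a familiar device, see for instance Collot, Rapha\"el and Szeftel \cite{CRS}. The micro-rotation is advected by a large drift of critical size, so we do not treat that advection as a perturbation. We solve \eqref{eq:w} exactly, and show that $\ww$ is a Lipschitz function of the trial velocity.

\subsection{Organization of this paper}
Section \ref{sec:prelim} fixes notation and states the known results that we use. Section \ref{sec:proofs} contains three preliminary theorems, followed by the proofs of the main results.

\section{Mathematical preliminaries}\label{sec:prelim}

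\subsection{Summary of notations}
From now on $\|\cdot\|_p$ is the $L^p(\RR^3)$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\|\cdot\|_{p,q}$ is the Lorentz norm. The $L^2$ pairing is $\langle\cdot,\cdot\rangle$, and $D^m$ collects all derivatives of order $m$. The subscript $\sigma$ marks divergence-free fields, and $\PP$ is the Leray projector. A solution is \emph{smooth} on a time interval if it is $C^\infty$ there with values in every $H^m$.

We set $(a\otimes b)_{ij}=a_ib_j$ and $(\Div F)_i=\sum_j\partial_jF_{ij}$. We write $[\ww]$ for the antisymmetric matrix with entries $\sum_k\epsilon_{ijk}w_k$, so that $\Div[\ww]=\nabla\wedge\ww$. Let
\[
\cB_s(F)(t)=\int_s^te^{(t-\tau)\Delta}\,\PP\Div F(\tau)\,d\tau .
\]
We will use the standard bounds
\begin{equation}\label{eq:heat}
\|e^{t\Delta}\PP\Div F\|_q\le Ct^{-\frac54+\frac3{2q}}\|F\|\quad(2\le q\le\infty),\qquad
\|e^{t\Delta}f\|_4\le Ct^{-\frac18}\|f\|_{3,\infty},
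\end{equation}
and
\begin{equation}\label{eq:lady}
\|f\|_4\le C\|f\|^{1/4}\|Df\|^{3/4},\qquad \|f\|_3\le C\|f\|^{1/2}\|Df\|^{1/2}.
\end{equation}
By \eqref{eq:lady}, $L^\infty_tL^2\cap L^2_tH^1\subset L^{8/3}_tL^4$.

If $\zz$ is a solution, then $M^{-1}\zz(x,t/M)$ is a solution with all four coefficients divided by $M$. We may therefore normalize $M=1$, in which case $\chi<1$.

\subsection{Review of results}
We recall the local theory, see \cite{GR,Lu} and Rojas-Medar \cite{RM}. A datum $\zz(s)\in H^1_\sigma\times H^1$ generates a strong solution, which is smooth for $t>s$ and continues as long as its $H^1$ norm stays bounded. Every Leray solution with that value at time $s$, and satisfying \eqref{eq:energy} from $s$, coincides with it.

The next statement is a Serrin criterion, see Yuan \cite{Yu}. We include the proof because we need its constants.

\begin{Theorem}\label{serrin}
If a Leray solution satisfies $\uu\in L^8_{\rm loc}((a,b],L^4)$, then it is smooth on $(a,b]$. There, for $m\ge1$,
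\begin{equation}\label{eq:Hm}
\frac{d}{dt}\|D^m\zz\|^2+\gamma\|D^{m+1}\zz\|^2\le C_m\gamma^{-7}\|\zz\|_4^8\,\|D^m\zz\|^2,
\end{equation}
where $C_m$ depends only on $m$. If $m=1$, then $\|\zz\|_4$ can be replaced by $\|\uu\|_4$.
\end{Theorem}

{\bf Proof.} The linear terms commute with derivatives. As in \eqref{eq:energy}, they dissipate at least $2\gamma\|D^{m+1}\zz\|^2$, whatever $\chi$ and $\kappa$ are. The nonlinear terms contribute at most
\[
C\|D^m(\zz\otimes\uu)\|\,\|D^{m+1}\zz\|\le C_m\|\zz\|_4\|D^m\zz\|_4\|D^{m+1}\zz\|.
\]
For $m=1$ we use instead $|\langle\uu\cdot\nabla\zz,\Delta\zz\rangle|\le C\|\uu\|_4\|D\zz\|_4\|D^2\zz\|$. Then \eqref{eq:lady} and Young's inequality give \eqref{eq:Hm} for smooth solutions. For almost every $s\in(a,b)$ the local theory applies, and the case $m=1$ continues the strong solution up to $b$. $\Box$
\medskip

The following is a forced version of the small data theory of Kato \cite{Ka}, combined with weak-strong uniqueness, see Lemari\'e-Rieusset \cite{Le}.

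\begin{Theorem}\label{kato}
Let $F\in L^\infty((s,s+T),L^2)$, and let $\uu\in C_{\sf w}([s,s+T],L^2_\sigma)\cap L^2_tH^1$ solve
$\partial_t\uu-\Delta\uu=\PP\Div(F-\uu\otimes\uu)$. Suppose that
\begin{equation}\label{eq:forced}
\|\uu(t)\|^2+2\int_s^t\|D\uu\|^2\,d\tau\le\|\uu(s)\|^2-2\int_s^t\langle F,D\uu\rangle\,d\tau
\end{equation}
for $s<t\le s+T$. If $\eta=\|\uu(s)\|_{3,\infty}+T^{1/4}\|F\|_{L^\infty_tL^2}$ is below an absolute constant, then for these $t$
\[
\uu(t)=e^{(t-s)\Delta}\uu(s)+\cB_s(F-\uu\otimes\uu)(t),\qquad \|\uu(t)\|_4\le C\eta\,(t-s)^{-1/8}.
\]
\end{Theorem}

{\bf Proof.} Take $s=0$. By \eqref{eq:heat} with $q=4$, Picard iteration gives a solution $\tilde\uu$ of the integral equation with $t^{1/8}\|\tilde\uu(t)\|_4\le C\eta$. The case $q=3$ gives $\|\tilde\uu(t)\|_{3,\infty}\le C\eta$. Since $F-\tilde\uu\otimes\tilde\uu\in L^2_tL^2$, we have $\tilde\uu\in C_tL^2\cap L^2_tH^1$, and $\tilde\uu$ satisfies \eqref{eq:forced} with equality.

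We pair the equation of each solution with a spatial mollification of the other. The mollifier can be removed, because $\uu\cdot\nabla\uu\in L^1_tL^{3/2,1}$ and $\tilde\uu\in L^\infty_tL^{3,\infty}$, while $\tilde\uu\otimes\tilde\uu$ and $D\uu$ belong to $L^2_tL^2$. For $d=\uu-\tilde\uu$ we obtain
\[
\|d(t)\|^2+2\int_0^t\|Dd\|^2\,d\tau\le2\int_0^t\langle d\cdot\nabla d,\tilde\uu\rangle\,d\tau\le C\eta\int_0^t\|Dd\|^2\,d\tau,
\]
where we used $\|d\|_{6,2}\le C\|Dd\|$. Hence $d=0$. $\Box$
\medskip

The last result is quoted from Hou, Wang and Yang \cite[Theorem 2]{HWY}, see also \cite[Sections 3.1 and 4]{GYS}. It is the only computer-assisted input in this paper, and we use it only to prove Theorem \ref{nonunique}.

\begin{Theorem}\label{hwy}
There exist a number $\lambda>0$ and divergence-free fields $U_0$, $U$, $V$ with the following properties. The field $U_0$ is homogeneous of degree $-1$ and smooth away from the origin. The field $U$ is smooth, and $U(\xi)=U_0(\xi)+O(|\xi|^{-2})$ as $|\xi|\to\infty$. The field $V$ is nonzero and belongs to $H^1$. In the sense of distributions,
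\begin{align*}
\Delta U+\tfrac12\xi\cdot\nabla U+\tfrac12U-\PP\Div(U\otimes U)&=0,\\
\Delta V+\tfrac12\xi\cdot\nabla V+\tfrac12V-\PP\Div(U\otimes V+V\otimes U)&=\lambda V .
\end{align*}
\end{Theorem}

With these fields we define, for $t>0$,
\begin{equation}\label{eq:forward}
\ub(x,t)=t^{-\frac12}U(x/\sqrt t),\qquad \varphi(x,t)=t^{\lambda-\frac12}V(x/\sqrt t).
\end{equation}
Then $\ub\in C((0,\infty),L^4_\sigma)$ solves the Navier-Stokes equations, and $\varphi\in C((0,\infty),L^2_\sigma\cap L^4)$ solves their linearization at $\ub$. Both are mild solutions, by uniqueness for the heat equation in $L^4$. Moreover, $|\ub(x,t)|\le C|x|^{-1}$, and $\ub(x,t)\to U_0(x)$ as $t\to0$ for $x\ne0$. By dominated convergence,
\begin{equation}\label{eq:ubmild}
\ub(t)=e^{t\Delta}U_0-\cB_0(\ub\otimes\ub)(t).
\end{equation}

\section{Proof of Theorems \ref{nonunique}, \ref{regular}, \ref{align}, \ref{limit} and \ref{blowup}}\label{sec:proofs}

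\subsection{Preliminary results}
We start with the equation for the micro-rotation. The proof is a renormalization argument in the spirit of DiPerna and Lions \cite{DL}.

\begin{Theorem}\label{transport}
Let $\uu\in L^2((t_0,t_1),L^2_\sigma)$, $G\in L^2((t_0,t_1),H^{-1})$ and $\ww_0\in L^2$. The problem
\[
\partial_t\ww+\uu\cdot\nabla\ww-\nu\Delta\ww-\kappa\nabla(\nabla\cdot\ww)+4\chi\ww=G,\qquad\ww(t_0)=\ww_0,
\]
has exactly one solution in $C_{\sf w}([t_0,t_1],L^2)\cap L^2_tH^1$. For all $s<t$ it satisfies
\begin{multline}\label{eq:wenergy}
\|\ww(t)\|^2+2\int_s^t\left(\nu\|D\ww\|^2+\kappa\|\nabla\cdot\ww\|^2+4\chi\|\ww\|^2\right)d\tau\\
=\|\ww(s)\|^2+2\int_s^t\langle G,\ww\rangle\,d\tau .
\end{multline}
\end{Theorem}

{\bf Proof.} For existence, mollify $\uu$ and pass to the weak limit, using the energy bound. Uniqueness follows from \eqref{eq:wenergy}, which we now prove for an arbitrary solution in the stated class.

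Each component $f$ of $\ww$ solves $\partial_tf+\uu\cdot\nabla f=g$, where $g\in L^2_tH^{-1}$ collects all the other terms and $\uu\cdot\nabla f\in L^1_tL^1$. Choose $\beta\in C^2(\RR)$ with $\beta(y)=y^2/2$ for $|y|\le1$, with $\beta'$ bounded and with $0\le\beta''\le1$. Put $\beta_k(y)=k^2\beta(y/k)$.

Mollify the equation in space and multiply it by $\beta_k'(f_\epsilon)$, where $f_\epsilon$ is the mollification of $f$. As $\epsilon\to0$ along a subsequence, $\beta_k'(f_\epsilon)\to\beta_k'(f)$ in $L^2_tH^1$, and also boundedly almost everywhere. The advection term therefore tends to $\iint\uu\cdot\nabla\beta_k(f)$. This vanishes, since $\beta_k(f)\in L^2_tH^1$ and $\nabla\cdot\uu=0$. Thus
\[
\int\beta_k(f(t))\,dx-\int\beta_k(f(s))\,dx=\int_s^t\langle g,\beta_k'(f)\rangle\,d\tau .
\]
As $k\to\infty$, $\beta_k'(f)\to f$ in $L^2_tH^1$. Summing over the components gives \eqref{eq:wenergy}. $\Box$
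\medskip

We denote by $W(\uu)$ the solution with $G=2\chi\nabla\wedge\uu$. From \eqref{eq:wenergy},
\begin{equation}\label{eq:Wbound}
\|W(\uu)(t)\|^2+\nu\int_{t_0}^t\|DW(\uu)\|^2\,d\tau\le\|\ww_0\|^2+\frac{4\chi^2}{\nu}\int_{t_0}^t\|\uu\|^2\,d\tau.
\end{equation}
For two velocities, put $d=\uu-\uu'$. Then $W(\uu)-W(\uu')$ solves the same problem with zero datum and $G=\Div(2\chi[d]-W(\uu')\otimes d)$. Hence
\begin{equation}\label{eq:Wlip}
\|W(\uu)(t)-W(\uu')(t)\|^2\le\frac C\nu\int_{t_0}^t\left(\chi^2\|d\|^2+\|d\|_4^2\,\|W(\uu')\|_4^2\right)d\tau .
\end{equation}

\begin{Remark}\label{split}
Let $M=1$. Every Leray solution has $\ww=W(\uu)$. We have $4\|\error\|^2=4\|\ww\|^2-4\langle\ww,\nabla\wedge\uu\rangle+\|D\uu\|^2$. So subtracting \eqref{eq:wenergy} from \eqref{eq:energy} gives \eqref{eq:forced} with $F=2\chi[\ww]$, for $s=0$ and almost every $s>0$. Conversely, if $\ww=W(\uu)$ and \eqref{eq:forced} holds with equality for this $F$, then \eqref{eq:energy} holds with equality.
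\end{Remark}

This leads to a bound on the velocity that does not involve $\nu$ or $\kappa$.

\begin{Theorem}\label{L4}
Let $M=1$ and $\eta(T)=\|\zz_0\|\,(T^{-1/4}+\chi T^{1/4})$. There is an absolute constant $c_1>0$ such that, if $\eta(T)\le c_1$, every Leray solution satisfies
\begin{equation}\label{eq:L4late}
\|\uu(t)\|_4\le C\,\eta(T)\,T^{-1/8},\qquad\forall\,t\ge2T .
\end{equation}
If also $\|\uu_0\|_{3,\infty}\le c_1$, then $\uu$ satisfies the integral equation on $(0,2T]$, and $t^{1/8}\|\uu(t)\|_4\le Cc_1$ there.
\end{Theorem}

{\bf Proof.} Let $F=2\chi[\ww]$. By \eqref{eq:energy}, $\|F(t)\|\le C\chi\|\zz_0\|$, so $(2T)^{1/4}\|F\|_{L^\infty_tL^2}\le C\eta(T)$. The last assertion follows from Remark \ref{split} and Theorem \ref{kato}.

By \eqref{eq:forced} and Young's inequality, the integral of $\|D\uu\|^2$ over any interval of length $T$ is at most $C\|\zz_0\|^2(1+\chi^2T)$. Given $t\ge2T$, we can therefore find $s\in(t-2T,t-T)$ from which \eqref{eq:forced} holds and for which $\|D\uu(s)\|^2\le C\|\zz_0\|^2(T^{-1}+\chi^2)$. Since $\chi^{1/2}\le T^{-1/4}+\chi T^{1/4}$, \eqref{eq:lady} gives
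\[
\|\uu(s)\|_3\le C\|\zz_0\|\,(T^{-1}+\chi^2)^{1/4}\le C\eta(T).
\]
Theorem \ref{kato} on $[s,s+2T]$ now gives \eqref{eq:L4late}. $\Box$
\medskip

We turn to the linearization at a self-similar flow $\ub$, and treat two cases at once.
\begin{itemize}
\item In the \emph{forward case}, $\ub$ is given by \eqref{eq:forward} on $I=(0,\infty)$. We take $\rho=2$ and let $Q$ be the identity.
\item In the \emph{backward case}, $\ub$ is given by (H) on $I=(-\infty,0)$.
\end{itemize}
In both cases \eqref{eq:dss} holds. It says that $\ub(t)=\cR\ub(\rho t)$, where
\[
(\cR f)(x)=\rho^{1/2}Q^Tf(\rho^{1/2}Qx),\qquad\|\cR f\|=\rho^{-1/4}\|f\|,\qquad\|\cR f\|_4=\rho^{1/8}\|f\|_4 .
\]
In particular, $|t|^{1/8}\|\ub(t)\|_4$ is continuous and periodic in $\log|t|$, hence bounded. We consider mild solutions of
\begin{equation}\label{eq:lin}
\partial_t\psi-\Delta\psi=\PP\Div\,(F-\ub\otimes\psi-\psi\otimes\ub)
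\end{equation}
on $I_T=\{t\in I:|t|\le T\}$, where $T=\rho^{-N}$ and $N\ge0$ is an integer. For $\delta>0$ we set
\[
\|\psi\|_X=\sup_{t\in I_T}\Big(\frac T{|t|}\Big)^{\delta}|t|^{\frac18}\|\psi(t)\|_4,\qquad
\|F\|_Y=\esssup_{t\in I_T}\Big(\frac T{|t|}\Big)^{\delta}|t|^{\frac14}\|F(t)\| ,
\]
and we let $Y$ be the Banach space of tensors with $\|F\|_Y<\infty$.

\begin{Theorem}\label{linear}
There are $\delta\in(0,\frac18)$ and $C>0$, independent of $N$, such that the following holds.

{\rm (a)} In the forward case, $\delta<\lambda$, and there is a linear map $\cS$ that takes each $F\in Y$ to a solution of \eqref{eq:lin} with
\[
\|\cS F\|_X\le C\|F\|_Y,\qquad \lim_{t\to0}\|\cS F(t)\|=0,\qquad \cS F(T)\ne\varphi(T).
\]

{\rm (b)} In the backward case, there are a finite-dimensional space $Z\subset C^\infty_{c,\sigma}$, independent of $N$, and a linear map that takes each $(b,F)\in L^4_\sigma\times Y$ to a solution $\psi$ of \eqref{eq:lin} with
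\[
\|\psi\|_X\le C\left(\|b\|_4+\|F\|_Y\right),\qquad \cR^{-N}\psi(-T)-b\in Z .
\]
\end{Theorem}

{\bf Proof.} Let $\cX=L^2_\sigma\cap L^4$ in the forward case and $\cX=L^4_\sigma$ in the backward case. Whenever a double sign appears, the upper sign refers to the forward case.

\emph{Step 1: one period.} Let $[t^-,t^+]=\{t\in I:\rho^{-1}\le|t|\le1\}$. On this interval $\|\ub\otimes\psi\|\le C\|\psi\|_4$. By \eqref{eq:heat}, equation \eqref{eq:lin} is a Volterra equation in $\cX$ with an integrable kernel. For each $a\in\cX$ it has a unique solution $\psi\in C([t^-,t^+],\cX)$ with $\psi(t^-)=a$, and
\begin{equation}\label{eq:period}
\sup_t\|\psi(t)\|_{\cX}\le C\left(\|a\|_{\cX}+\|F\|_{L^\infty_tL^2}\right).
\end{equation}
For $F=0$ define $Ka=\cR^{\pm1}\psi(t^+)$, and put $K_0=\cR^{\pm1}e^{(t^+-t^-)\Delta}$.

We claim that $K-K_0$ is compact on $\cX$. Since $\cX$ is reflexive, it suffices to show that $(K-K_0)a_j\to0$ whenever $a_j\rightharpoonup0$. For each $\tau$, the corresponding solutions satisfy $\psi_j(\tau)\rightharpoonup0$ in $L^4$. Hence $G_j=(\ub\otimes\psi_j+\psi_j\otimes\ub)(\tau)\rightharpoonup0$ in $L^2$, and
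\[
\|G_j\|_{L^2(|x|>R)}\le C\|\ub(\tau)\|_{L^4(|x|>R)}
\]
uniformly in $j$. For $s>0$, the operator $e^{s\Delta}\PP\Div$ is convolution with an $L^2$ kernel, so it is Hilbert-Schmidt on functions supported in a fixed ball. It follows that $e^{s\Delta}\PP\Div G_j\to0$ in $L^2$. This sequence is bounded in $L^\infty$, so it also tends to zero in $L^4$. Dominated convergence in $\tau$ proves the claim.

\emph{Step 2: spectral splitting.} In the backward case, $\|K_0\|_{\cX\to\cX}\le\rho^{-1/8}$. In the forward case, $K_0$ maps $L^2_\sigma$ boundedly into $\cX$ and has norm at most $\rho^{-1/4}$ on $L^2_\sigma$. So its spectral radius on $\cX$ is at most $\rho^{-1/4}$. In both cases, by the analytic Fredholm theorem, the spectrum of $K$ outside the closed disc of radius $\rho^{-1/8}$ consists of isolated eigenvalues of finite multiplicity.

Choose $\delta\in(0,\frac18)$, with $\delta<\lambda$ in the forward case, so that the circle of radius $r=\rho^{\pm\delta}$ misses the spectrum. Let $\Pi_{\rm in}$ and $\Pi_{\rm out}$ be the Riesz projections for the parts of the spectrum inside and outside this circle. They preserve real fields. The projection $\Pi_{\rm out}$ has finite rank, and $K$ is invertible on its range. For some $\vartheta\in(0,1)$ and all $j\ge0$,
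\begin{equation}\label{eq:dich}
\|K^j\Pi_{\rm in}\|_{\cX\to\cX}\le C(\vartheta r)^j,\qquad\|K^{-j}\Pi_{\rm out}\|_{\cX\to\cX}\le C(\vartheta/r)^j .
\end{equation}

\emph{Step 3: reduction to a recursion.} For $n\ge N$ and $t\in[t^-,t^+]$, put
\[
\psi_n(t)=\cR^{-n}\psi(\rho^{-n}t),\qquad a_n=\psi_n(t^-).
\]
By \eqref{eq:dss}, each $\psi_n$ has to solve \eqref{eq:lin} with a rescaled force $F_n$, which satisfies
\[
\|F_n(t)\|=\rho^{-n/4}\|F(\rho^{-n}t)\|\le C\rho^{-(n-N)\delta}\|F\|_Y .
\]
Thus $\cR^{\pm1}\psi_n(t^+)=Ka_n+g_n$, where $g_n$ is linear in $F$ and $\|g_n\|_{\cX}\le C\rho^{-(n-N)\delta}\|F\|_Y$. The pieces $\psi_n$ join into a solution on $I_T$ exactly when
\begin{equation}\label{eq:rec}
a_{n\mp1}=Ka_n+g_n,\qquad n\ge N .
\end{equation}
In the forward case, the equation for $n=N$ only defines $a_{N-1}=\cR^{1-N}\psi(T)$. By \eqref{eq:period}, a bound $\|a_n\|_{\cX}\le A\rho^{-(n-N)\delta}$ implies $\|\psi\|_X\le C(A+\|F\|_Y)$. In the forward case it also implies $\|\psi(t)\|=O(t^{1/4})$.

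\emph{Step 4: proof of} (a). For $n\ge N-1$ define
\[
a_n=\sum_{k>n}K^{k-n-1}\Pi_{\rm in}\,g_k-\sum_{k=N}^{n}K^{k-n-1}\Pi_{\rm out}\,g_k .
\]
This solves \eqref{eq:rec}, and \eqref{eq:dich} gives $\|a_n\|_{\cX}\le C\rho^{-(n-N)\delta}\|F\|_Y$. Let $\cS F$ be the resulting solution. By construction,
\[
\Pi_{\rm out}\cR^{1-N}\cS F(T)=\Pi_{\rm out}a_{N-1}=0 .
\]
On the other hand, $\cR\varphi(t)=\rho^\lambda\varphi(t/\rho)$. Hence $K\varphi(\rho^{-1})=\rho^\lambda\varphi(\rho^{-1})$, and $\cR^{1-N}\varphi(T)$ is a nonzero multiple of this eigenvector. Since $\rho^\lambda>r$, the projection $\Pi_{\rm out}$ fixes it. Therefore $\cS F(T)\ne\varphi(T)$.

\emph{Step 5: proof of} (b). As $C^\infty_{c,\sigma}$ is dense in $L^4_\sigma$, it contains a finite-dimensional space $Z$ that $\Pi_{\rm out}$ maps isomorphically onto its whole range. Let $a_N$ be the unique element of $b+Z$ with
\[
\Pi_{\rm out}a_N=-\sum_{k\ge N}K^{N-1-k}\Pi_{\rm out}\,g_k .
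\]
Then $\|a_N\|_4\le C(\|b\|_4+\|F\|_Y)$. The solution of \eqref{eq:rec} with this initial value is
\[
a_n=K^{n-N}\Pi_{\rm in}a_N+\sum_{k=N}^{n-1}K^{n-1-k}\Pi_{\rm in}\,g_k-\sum_{k\ge n}K^{n-1-k}\Pi_{\rm out}\,g_k .
\]
By \eqref{eq:dich}, $\|a_n\|_4\le C\rho^{-(n-N)\delta}(\|b\|_4+\|F\|_Y)$. Since $a_N=\cR^{-N}\psi(-T)$, this proves (b). $\Box$

\subsection{Proofs of Main Results}
We first construct the singular solutions.
\medskip

{\bf Proof of Theorems \ref{nonunique} and \ref{blowup}.} Normalize $M=1$. Theorem \ref{nonunique} corresponds to the forward case, with initial time $t_0=0$. Theorem \ref{blowup} corresponds to the backward case, with initial time $t_0=-T$. In both cases $W(\cdot)$ is defined with datum $\ww_0$ at time $t_0$.

\emph{Step 1: trial velocities.} Let $\eta\in(0,1)$, to be fixed shortly. To each $F\in Y$ we associate a velocity $\uu_F=\ub+\psi_F$.

In the forward case, let $b=\uu_0-U_0\in L^4_\sigma$ and $|\theta|\le\eta$, and take $T$ so small that $T^{1/8}\|b\|_4\le\eta$. Set
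\begin{equation}\label{eq:trial}
\psi_F=e^{t\Delta}b+\theta\,T^{-\lambda}\varphi+\cS\left(F-\ub\otimes e^{t\Delta}b-e^{t\Delta}b\otimes\ub\right).
\end{equation}
Since $\delta<\min\{\frac18,\lambda\}$, we have
\[
\|e^{t\Delta}b\|_X+\|\ub\otimes e^{t\Delta}b\|_Y\le C\eta,\qquad \|T^{-\lambda}\varphi\|_X\le\|V\|_4 .
\]

In the backward case, choose $h\in C^\infty_{c,\sigma}$ such that $b=h-\ub(-1)$ has $\|b\|_4\le\eta$. Let $\psi_F$ be the solution given by Theorem \ref{linear}(b).

In both cases $\psi_F$ solves \eqref{eq:lin} with force $F$, and
\begin{equation}\label{eq:C1}
\|\psi_F\|_X\le C_1(\eta+\|F\|_Y),\qquad\|\psi_F-\psi_{F'}\|_X\le C_1\|F-F'\|_Y .
\end{equation}
Here $C_1\ge1$ is independent of $\eta$ and $T$. We fix $\eta=(16C_1^2)^{-1}$ and restrict $F$ and $F'$ to the closed ball of radius $\eta$ in $Y$. Below, $A$ denotes constants that may depend on the data and the coefficients, but not on $T\le1$, $\theta$, $F$ or $F'$.

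\emph{Step 2: the trial velocities have finite energy.} We have
\begin{equation}\label{eq:uF}
\uu_F(t)=e^{(t-t_0)\Delta}\uu_F(t_0)+\cB_{t_0}\left(F-\ub\otimes\ub-\ub\otimes\psi_F-\psi_F\otimes\ub\right)(t).
\end{equation}
In the forward case this holds with $\uu_F(0)=\uu_0$. Indeed, \eqref{eq:ubmild} holds, and the last two terms in \eqref{eq:trial} tend to zero in $L^2$ as $t\to0$. In the backward case,
\[
\uu_F(-T)=\cR^N(h+\zeta_F),\qquad \zeta_F\in Z .
\]
By \eqref{eq:C1}, $\zeta_F$ is a bounded Lipschitz function of $F$ in $L^4$, and therefore in every norm on $Z$. Thus $\uu_F(-T)\in C^\infty_{c,\sigma}$ and $\|\uu_F(-T)\|\le AT^{1/4}$.

The tensor in \eqref{eq:uF} has $L^2$ norm at most $A|t|^{-1/4}$. The difference of the tensors for $F$ and $F'$ has norm at most $A|t|^{-1/4}\|F-F'\|_Y$. In both cases $\int_{t_0}^t(t-\tau)^{-1/2}|\tau|^{-1/4}\,d\tau\le CT^{1/4}$. So \eqref{eq:heat} gives
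\begin{equation}\label{eq:uFL2}
\sup_{I_T}\|\uu_F\|\le A,\qquad\sup_{I_T}\|\uu_F-\uu_{F'}\|\le A\|F-F'\|_Y .
\end{equation}

\emph{Step 3: the fixed point.} By \eqref{eq:uFL2}, $\ww_F=W(\uu_F)$ is well defined. By \eqref{eq:Wbound}, its norms in $L^\infty_tL^2$ and $L^{8/3}_tL^4$ are at most $A$. By H\"older's inequality and \eqref{eq:C1},
\begin{align*}
\int_{I_T}\|\uu_F-\uu_{F'}\|_4^2\,\|\ww_{F'}\|_4^2\,dt
&\le A\|F-F'\|_Y^2\left(\int_{I_T}\Big(\frac{|t|}T\Big)^{8\delta}\frac{dt}{|t|}\right)^{1/4}\\
&\le A\|F-F'\|_Y^2 .
\end{align*}
This is where the gain $\delta>0$ over the critical scaling is needed. From \eqref{eq:Wlip} we conclude that $\sup_{I_T}\|\ww_F-\ww_{F'}\|\le A\|F-F'\|_Y$.

Now define
\[
\mathcal T(F)=2\chi[\ww_F]-\psi_F\otimes\psi_F .
\]
Since $\|[\ww]\|_Y\le CT^{1/4}\sup_{I_T}\|\ww\|$ and $\|\psi\otimes\psi'\|_Y\le\|\psi\|_X\|\psi'\|_X$, we get
\begin{gather*}
\|\mathcal T(F)\|_Y\le AT^{1/4}+4C_1^2\eta^2,\\
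\|\mathcal T(F)-\mathcal T(F')\|_Y\le\left(AT^{1/4}+4C_1^2\eta\right)\|F-F'\|_Y .
\end{gather*}
As $4C_1^2\eta=\frac14$, the map $\mathcal T$ is a contraction of the ball for all small $T=\rho^{-N}$, uniformly in $\theta$. Let $F$ be its fixed point and $\zz=(\uu_F,\ww_F)$. Then \eqref{eq:uF} becomes
\[
\uu(t)=e^{(t-t_0)\Delta}\uu(t_0)+\cB_{t_0}\left(2\chi[\ww]-\uu\otimes\uu\right)(t),\qquad\ww=W(\uu).
\]
Thus $\zz$ solves \eqref{eq:u}--\eqref{eq:div} on $I_T$.

\emph{Step 4: conclusion.} Since $\|\uu(t)\|_4\le A|t|^{-1/8}$, the tensor $2\chi[\ww]-\uu\otimes\uu$ belongs to $L^2(I_T,L^2)$. Hence $\uu\in C_tL^2\cap L^2_tH^1$ on the closure of $I_T$, and \eqref{eq:forced} holds there with equality. By Remark \ref{split}, so does \eqref{eq:energy}. We extend $\zz$ beyond this interval by any Leray solution that starts from its final value. The result is a global Leray solution. It is smooth on $I_T$, by Theorem \ref{serrin} and the local theory.

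In the forward case, call this solution $\zz^\theta$ and call the fixed point $F_\theta$. By \eqref{eq:trial},
\[
\uu^\theta(T)-\uu^{\theta'}(T)=(\theta-\theta')\,T^{-\lambda}\varphi(T)-\cS(F_{\theta'}-F_\theta)(T).
\]
For $\theta\neq\theta'$ this is nonzero, by Theorem \ref{linear}(a) and the linearity of $\cS$. If $\zz^\theta$ and $\zz^{\theta'}$ agreed at some $t\in(0,T)$, uniqueness of strong solutions would make them agree at $T$. This proves Theorem \ref{nonunique}.

In the backward case, $\ub(t)\ne0$ for every $t$. Otherwise $\ub$ would vanish at all later times, by uniqueness of mild solutions in $L^4$, and then identically, by \eqref{eq:dss}. Hence $|t|^{1/8}\|\ub(t)\|_4$ has a positive lower bound, while $|t|^{1/8}\|\psi_F(t)\|_4\to0$ as $t\to0$. So $\|\uu(t)\|_4\ge c|t|^{-1/8}$ near $t=0$. The initial velocity lies in $C^\infty_{c,\sigma}$ and has $L^2$ norm at most $AT^{1/4}$. A translation in time gives Theorem \ref{blowup}. $\Box$
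\medskip

We next prove regularity and uniqueness above the threshold.
\medskip

{\bf Proof of Theorem \ref{regular}.} Conditions \eqref{eq:cond1} and \eqref{eq:cond2} are invariant under the normalization, so we take $M=1$. We may assume $\zz_0\ne0$. Let $T=(2\|\zz_0\|/c_1)^4$. If $c\le c_1^2/4$, then
\[
\eta(T)=\frac{c_1}2+\frac{2\chi\|\zz_0\|^2}{c_1}\le c_1 .
\]
By Theorems \ref{L4} and \ref{serrin}, every Leray solution is smooth for $t>2T$. In the original variables this is the time stated in the theorem. If \eqref{eq:cond2} also holds, then $\uu\in L^\infty_{\rm loc}((0,\infty),L^4)$, and the solution is smooth for all $t>0$.

Now let $\zz$ and $\zz'$ be two Leray solutions with the same datum. For $t\le2T$ put
\[
d=\uu-\uu',\qquad n(t)=\sup_{\tau\le t}\tau^{1/8}\|d(\tau)\|_4,\qquad e(t)=\sup_{\tau\le t}\|\ww(\tau)-\ww'(\tau)\| .
\]
By Theorem \ref{L4}, $n(t)$ is finite and $d=\cB_0(2\chi[\ww-\ww']-d\otimes\uu-\uu'\otimes d)$. So \eqref{eq:heat} gives
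\[
n(t)\le Cc_1n(t)+Ct^{1/4}e(t),\qquad\|d(t)\|\le Ct^{1/4}n(t)+Ct^{1/2}e(t).
\]
We may assume that $c_1$ was chosen with $Cc_1\le\frac12$. Then $\|d(t)\|_4\le Ct^{1/8}e(t)$ and $\|d(t)\|\le Ct^{1/2}e(t)$. Inserting these bounds into \eqref{eq:Wlip}, we find
\[
e(t)^2\le\frac C\nu\int_0^t\left(\tau+\tau^{1/4}\|\ww'(\tau)\|_4^2\right)e(\tau)^2\,d\tau .
\]
The coefficient is integrable, because $\ww'\in L^{8/3}_tL^4$. By Gronwall's inequality $e=0$, and hence $d=0$, on $[0,2T]$. For later times we use uniqueness of strong solutions. $\Box$
\medskip

In the last two proofs we do not normalize $M$, since we must follow the dependence on $\chi$.
\medskip

{\bf Proof of Theorem \ref{align}.} We may assume $\chi\ge1$, $\chi\ge2\|\zz_0\|/c_1$ and $\chi\ge8/t_0$. Apply Theorem \ref{L4} with $T=1$ to the normalized solution $M^{-1}\zz(x,t/M)$. For this solution $\eta(1)\le2\|\zz_0\|/M\le c_1$. Returning to the original variables, we get
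\begin{equation}\label{eq:uniform}
\|\uu(t)\|_4\le C\|\zz_0\|,\qquad\forall\,t\ge2/M .
\end{equation}
Since $2/M\le t_0/4$, the solution is smooth for $t>t_0/4$. From here on, constants depend only on $m$, $t_0$, $\mu$, $\nu$ and $\|\zz_0\|$.

Fix times $t_0/4<s_0<s_1<\dots<t_0/2$. We claim that
\begin{equation}\label{eq:induct}
\|D^m\zz(t)\|^2+\gamma\int_t^\infty\|D^{m+1}\zz\|^2\,d\tau\le Ct^{-m},\qquad\forall\,t\ge s_m .
\end{equation}
For $m=0$ this follows from \eqref{eq:energy}. Suppose that it holds up to order $m-1$, and let $t\ge s_m$. Then there is $s\in[ts_{m-1}/s_m,\,t]$ with $\|D^m\zz(s)\|^2\le Ct^{-m}$. Applying Gronwall's inequality to \eqref{eq:Hm} from time $s$ gives \eqref{eq:induct}, provided that the coefficient in \eqref{eq:Hm} has integral at most $C$ on $(s,\infty)$.

To check this, note that $\int_0^\infty\|\zz\|_4^{8/3}\,dt\le C$ by \eqref{eq:lady} and \eqref{eq:energy}. So it is enough to bound the $L^4$ norm in the coefficient uniformly in time. For $m=1$ this bound is \eqref{eq:uniform}. For $m\ge2$ it follows from the case $m=1$ of \eqref{eq:induct}. The claim is proved. By interpolation, for $t\ge t_0/2$,
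\begin{equation}\label{eq:first}
\|D^m\zz(t)\|+\|D^m\error(t)\|\le Ct^{-\frac m2},\qquad\|D^m\uu(t)\|_\infty\le Ct^{-\frac m2-\frac34}.
\end{equation}

As in \cite{GMNPZ}, we now use the equation for $\error$. With $\omega=\nabla\wedge\uu$, it reads
\begin{gather*}
\partial_t\error+4\chi\error-\nu\Delta\error-\kappa\nabla(\nabla\cdot\error)+\chi\nabla\wedge(\nabla\wedge\error)=R,\\
R=\tfrac{\nu-\mu}2\Delta\omega-\tfrac12\,\omega\cdot\nabla\uu-\uu\cdot\nabla\error .
\end{gather*}
The three second order operators on the left are nonnegative. Therefore
\begin{equation}\label{eq:damp}
\|D^m\error(t)\|\le e^{-\chi t}\|D^m\error(3t/4)\|+\frac1{4\chi}\sup_{3t/4\le\tau\le t}\|D^mR(\tau)\| .
\end{equation}
Since $e^{-\chi t}\le C(\chi t)^{-3/2}$, the first term is at most $C\chi^{-1}t^{-(m+3)/2}$ for $t\ge2t_0/3$. By \eqref{eq:first}, for $\tau\ge t_0/2$,
\begin{equation}\label{eq:R}
\|D^mR(\tau)\|\le C\tau^{-\frac{m+3}2}+C\sum_{\ell=0}^m\tau^{-\frac\ell2-\frac34}\|D^{m+1-\ell}\error(\tau)\| .
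\end{equation}
Estimating the sum by \eqref{eq:first}, we obtain from \eqref{eq:damp} that $\|D^m\error(t)\|\le Ct^{-m/2-5/4}$ for all $m$ and $t\ge2t_0/3$. With this improvement, the sum in \eqref{eq:R} is at most $C\tau^{-(m+5)/2}$ for $\tau\ge 2t_0/3$. A second application of \eqref{eq:damp} gives the result for $t\ge t_0$. $\Box$
\medskip

{\bf Proof of Theorem \ref{limit}.} Constants now depend only on $\mu$, $\nu$ and $\|\zz_0\|$. Let
\[
J=(1-\tfrac14\Delta)^{-1},\qquad L=J\left(-\mu\Delta+\tfrac\nu4\Delta^2\right),\qquad E(\vv)=(\vv,\tfrac12\nabla\wedge\vv).
\]
The symbol of $L$ lies between $\gamma|\xi|^2$ and $\max\{\mu,\nu\}|\xi|^2$. For a pair of tensors $G=(G_1,G_2)$ let
\[
\cN(G)=J\,\PP\Div G_1+\tfrac12J\,\nabla\wedge\Div G_2 .
\]
This Fourier multiplier has a bounded symbol, so it is bounded on $H^{-1}$. The equation in \eqref{eq:cs} is the case $f=0$ of
\begin{equation}\label{eq:csf}
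\partial_t\vv+L\vv+\cN\big(E(\vv)\otimes\vv\big)=f .
\end{equation}

\emph{Step 1: Leray solutions almost solve \eqref{eq:cs}.} Given a Leray solution, put $\vv^\chi=J(\uu+\frac12\nabla\wedge\ww)$. Then $\|\vv^\chi(t)\|_{H^1}\le C$, and $\vv^\chi(0)$ is the initial value in \eqref{eq:cs}. Substituting $\ww=\error+\frac12\nabla\wedge\uu$, we find that $r=(r_1,r_2)=\zz-E(\vv^\chi)$ is given by
\[
r_1=-\tfrac12J\,\nabla\wedge\error,\qquad r_2=\error-\tfrac14J\,\nabla\wedge(\nabla\wedge\error).
\]
In particular, $\nabla\wedge r_2=J\,\nabla\wedge\error$ and
\begin{equation}\label{eq:r}
\|r_1\|_{H^1}+\|r_2\|\le C\|\error\| .
\end{equation}

The right-hand side of \eqref{eq:u} equals $\mu\Delta\uu+2\chi\nabla\wedge\error$, and the last two terms of \eqref{eq:w} equal $-4\chi\error$. When we add one half of the curl of \eqref{eq:w} to \eqref{eq:u}, all terms containing $\chi$ or $\kappa$ disappear. Applying $J\PP$, we see that $\vv^\chi$ solves \eqref{eq:csf} with
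\[
f^\chi=\tfrac{\nu-\mu}2\,\Delta J^2\,\nabla\wedge\error-\cN\left(\zz\otimes r_1+r\otimes\vv^\chi\right).
\]
Since $L^{6/5}\subset H^{-1}$ and $H^1\subset L^3$, \eqref{eq:r} gives
\[
\|f^\chi\|_{H^{-1}}\le C\left(\|\error\|+\|\zz\|\,\|r_1\|_3+\|r\|\,\|\vv^\chi\|_3\right)\le C\|\error\| .
\]
By \eqref{eq:energy},
\begin{equation}\label{eq:fsmall}
\int_0^\infty\left(\|f^\chi\|_{H^{-1}}^2+\|r_1\|_{H^1}^2+\|r_2\|^2\right)dt\le\frac C\chi .
\end{equation}

\emph{Step 2: stability of \eqref{eq:csf}.} Let $\vv,\vv'\in L^\infty_tH^1_\sigma$ have norms at most $B$ and the same initial value. Suppose that they solve \eqref{eq:csf} with $f,f'\in L^2_tH^{-1}$. For $d=\vv-\vv'$, the quadratic terms differ by $\cN(E(\vv)\otimes d+E(d)\otimes\vv')$. Writing $\partial_jd\otimes\vv'=\partial_j(d\otimes\vv')-d\otimes\partial_j\vv'$, we get
\begin{equation}\label{eq:quad}
\|E(\vv)\otimes d+E(d)\otimes\vv'\|_{H^{-1}}\le CB\|d\|_3\le CB\|d\|^{1/2}\|d\|_{H^1}^{1/2}.
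\end{equation}
Since $d\in L^2_{\rm loc}H^1$ and $\partial_td\in L^2_{\rm loc}H^{-1}$, we may pair the equation for $d$ with $d$. Young's inequality gives
\[
\frac d{dt}\|d\|^2+\gamma\|d\|_{H^1}^2\le C_B\|d\|^2+C\|f-f'\|_{H^{-1}}^2,
\]
where $C_B$ depends also on $B$. Hence
\begin{equation}\label{eq:stab}
\sup_{t\le T}\|d(t)\|^2+\int_0^T\|d\|_{H^1}^2\,dt\le C_Be^{C_BT}\int_0^T\|f-f'\|_{H^{-1}}^2\,dt .
\end{equation}

\emph{Step 3: conclusion.} By \eqref{eq:stab}, problem \eqref{eq:cs} has at most one solution in $L^\infty_tH^1_\sigma$. By \eqref{eq:fsmall} and \eqref{eq:stab}, any sequence $\vv^{\chi_j}$ with $\chi_j\to\infty$ is Cauchy in $C([0,T],L^2)\cap L^2((0,T),H^1)$, for every $T$. Its limit $\vv$ is bounded in $H^1$ and solves \eqref{eq:cs}, by \eqref{eq:quad}. Applying \eqref{eq:stab} to $\vv^\chi$ and $\vv$, and using $\zz-E(\vv)=E(\vv^\chi-\vv)+r$ together with \eqref{eq:fsmall}, we obtain \eqref{eq:rate}.

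Finally, let $0<t_0<T$. By \eqref{eq:stab}, \eqref{eq:r} and Theorem \ref{align}, $\uu\to\vv$ in $L^2$ uniformly on $[t_0,T]$ as $\chi\to\infty$. Theorem \ref{align} also shows that, on this interval, $\uu$ is bounded and $\error\to0$ in every $H^m$. The convergence of $\zz$ in $H^m$ follows by interpolation. $\Box$

\begin{thebibliography}{99}

\bibitem{ABC} D. Albritton, E. Bru\'e and M. Colombo. Non-uniqueness of Leray solutions of the forced Navier-Stokes equations. {\it Ann. of Math.}, 196:415--455, 2022.

\bibitem{CIJP} M. Cadiot, A. D. Ionescu, H. Jia and S. Palasek. On the non-uniqueness of solutions of the axi-symmetric swirl-free Navier-Stokes equations, II. arXiv:2611.27984.

\bibitem{CL} D. Chamorro and D. Llerena. Partial regularity and $L^3$-norm concentration effects around possible blow-up points for the micropolar fluid equations. arXiv:2406.03291.

\bibitem{CM} Q. Chen and C. Miao. Global well-posedness for the micropolar fluid system in critical Besov spaces. {\it J. Differential Equations}, 252:2698--2724, 2012.

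\bibitem{CRS} C. Collot, P. Rapha\"el and J. Szeftel. On the stability of type I blow up for the energy super critical heat equation. {\it Mem. Amer. Math. Soc.}, 260, 2019.

\bibitem{Co} S. C. Cowin. The theory of polar fluids. {\it Adv. Appl. Mech.}, 14:279--347, 1974.

\bibitem{DL} R. J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. {\it Invent. Math.}, 98:511--547, 1989.

\bibitem{Er} A. C. Eringen. Theory of micropolar fluids. {\it J. Math. Mech.}, 16:1--18, 1966.

\bibitem{GR} G. P. Galdi and S. Rionero. A note on the existence and uniqueness of solutions of the micropolar fluid equations. {\it Internat. J. Engrg. Sci.}, 15:105--108, 1977.

\bibitem{GYS} R. J. George, C. Yang, P. Song, T. Y. Hou and A. Anandkumar. Formalizing Leray-Hopf nonuniqueness for the unforced Navier-Stokes equations. arXiv:2612.04720.

\bibitem{GMNPZ} R. H. Guterres, W. G. Melo, C. J. Niche, C. F. Perusato and P. R. Zingano. Strong alignment of micro-rotation and vorticity in $3D$ micropolar flows. {\it Nonlinearity}, 38, 2025. arXiv:2209.13747.

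\bibitem{HQSZ} T. Y. Hou, X. Qin, P. Song and W. Zhang. A viscous cascade construction of nonunique Leray-Hopf solutions to the unforced 3D Navier-Stokes equations. arXiv:2611.06117.

\bibitem{HWY} T. Y. Hou, Y. Wang and C. Yang. Nonuniqueness of Leray-Hopf solutions to the unforced incompressible 3D Navier-Stokes equation. arXiv:2509.25116, version dated October 30, 2026.

\bibitem{JS} H. Jia and V. \v{S}ver\'ak. Are the incompressible 3d Navier-Stokes equations locally ill-posed in the natural energy space? {\it J. Funct. Anal.}, 268:3734--3766, 2015.

\bibitem{Ka} T. Kato. Strong $L^p$-solutions of the Navier-Stokes equation in $\RR^m$, with applications to weak solutions. {\it Math. Z.}, 187:471--480, 1984.

\bibitem{LR} Z. Lei and X. Ren. A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing. arXiv:2611.41379.

\bibitem{Le} P. G. Lemari\'e-Rieusset. {\it Recent developments in the Navier-Stokes problem}. Chapman \& Hall/CRC, 2002.

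\bibitem{LZ} J. Li and W. Zhu. A class large solution of 3D incompressible micropolar fluid system. arXiv:1907.08132.

\bibitem{LQ} P. Lu and Y. Qiao. Global well-posedness and exponential decay of strong solution for the three-dimensional inhomogeneous incompressible micropolar equations with density-dependent transport coefficients and large initial data. arXiv:2505.06954.

\bibitem{Lu} G. {\L}ukaszewicz. {\it Micropolar fluids. Theory and applications}. Birkh\"auser, 1999.

\bibitem{No} B. Nowakowski. Global existence of strong solutions to micropolar equations in cylindrical domains. arXiv:1205.4507.

\bibitem{OA} OpenAI. Finite time blowup for Navier-Stokes. Manuscript, September 2026.

\bibitem{RM} M. A. Rojas-Medar. Magneto-micropolar fluid motion: existence and uniqueness of strong solution. {\it Math. Nachr.}, 188:301--319, 1997.

\bibitem{St} V. K. Stokes. Couple stresses in fluids. {\it Phys. Fluids}, 9:1709--1715, 1966.

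\bibitem{Yu} B. Yuan. On the regularity criteria of weak solutions to the micropolar fluid equations in Lorentz space. arXiv:0908.0614.

\end{thebibliography}

\end{document}
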